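\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dv}{div}

\title{Segregating branches of non-variational two-populations\\
Mean Field Games in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive normalized solutions of the Neumann problem for
\[
-\nu\Delta v_i+g_i(v_j^2)v_i=\lambda_iv_i\quad\text{in }\Omega\subset\R^N,
\qquad \{i,j\}=\{1,2\},
\]
that is, the equilibria of a quadratic ergodic Mean Field Game. For nonlinear
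$g_i$ the system is not variational, and Cirant and Verzini found segregating
branches of equilibria when $N=1$. We treat every dimension. If $\Omega$ has one
hyperplane of symmetry and $g_i'>0$, a branch leaves the constant solution,
reaches $\nu=0$ and segregates; no simplicity or nondegeneracy is required. In
balls and shells all the radial branches segregate, and each has a unique limit.
For generic data, without symmetry, every minimizer of the limiting problem is a
limit of equilibria. In all cases $\lambda_i$ has the exact order $\nu$ and the
solutions are uniformly Lipschitz.
\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35J47, 35Q89, 35B25, 35B32}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded smooth domain of unit volume. This paper is
about the system
\begin{equation}\label{sys}
\begin{cases}
-\nu\Delta v_i+g_i(v_j^2)v_i=\lambda_iv_i,\quad v_i>0&\text{in }\Omega,\\
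\partial_nv_i=0&\text{on }\partial\Omega,\\
\int_\Omega v_i^2=1,& i=1,2,\quad j=3-i,
\end{cases}
\end{equation}
with $\nu>0$ and unknowns $v_i,\lambda_i$. The standing assumptions are
\begin{equation}\label{G}
g_i\in C^2([0,\infty))\text{ is strictly increasing},\qquad
C_g^{-1}s\le g_i(s)\le C_gs,\qquad g_i'(1)>0.
\end{equation}
We write $\alpha_i=g_i'(1)$ and $\gamma_i=g_i'(0)>0$.

System \eqref{sys} is the Hopf--Cole form of an ergodic Mean Field Game
\cite{LL} in which two populations, with densities $v_i^2$ and average costs
$\lambda_i$, try to avoid each other; see \cite{CV,ABC}. The \emph{trivial}
solution $(1,1)$ exists for all $\nu$. The question is whether there are other
equilibria, in which the populations separate as the noise vanishes. The
expected limits are the pairs $V[w]=(\sqrt{\gamma_1}\,w^+,\sqrt{\gamma_2}\,w^-)$,
where, for some $\ell_1,\ell_2$,
\begin{equation}\label{lim}
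-\Delta w=\ell_1w^+-\ell_2w^-\ \text{ in }\Omega,\qquad
\partial_nw=0\ \text{ on }\partial\Omega,\qquad
\gamma_1\int_\Omega (w^+)^2=\gamma_2\int_\Omega(w^-)^2=1.
\end{equation}
The minimizers of $\int_\Omega|\nabla w|^2$ under the two constraints solve
\eqref{lim}; we call them \emph{ground states}.

The closest earlier work is that of Cirant and Verzini \cite{CV}. For linear
$g_i$ and $N\le3$ they obtain segregating equilibria by minimization. For general
$g_i$ they obtain continua bifurcating from the eigenvalues of odd multiplicity.
When $N=1$ they prove that these continua reach $\nu=0$ with $\int v_1v_2\to0$
\cite[Theorem 1.7]{CV}, and for the first of them they prove Lipschitz bounds and
identify the limit \cite[Theorem 1.8]{CV}. They expect a radial extension
\cite[Remark 1.9]{CV}, and leave the case $N\ge2$ open.

The other results that we know of concern different interactions, or give no
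existence statement. For the variational cubic system we mention the uniform
bounds in \cite{NTTV,SZ}, the analysis of the limits in \cite{TT,DWZ}, the
constructions near nondegenerate limits in \cite{CS,KPV}, and a one-dimensional
application to Mean Field Games in \cite{GKM}. For Lotka--Volterra interactions
see \cite{DD,Z,LT}. General interactions are allowed in the planar
equicontinuity theorem of \cite{WW}.

We shall obtain segregation in the following strong form.

\begin{definition}
A set $\Sigma$ of solutions $(\nu,v_1,v_2)$ \emph{segregates sharply} if it
contains sequences with $\nu\to0$ and:
\begin{itemize}
\item for small $\nu$, its elements satisfy $C^{-1}\nu\le\lambda_i\le C\nu$,
$\|v_i\|_{W^{1,\infty}(\Omega)}\le C$ and $v_1v_2\le C\sqrt\nu$;
\item every sequence in $\Sigma$ with $\nu\to0$ has a subsequence along which
$\lambda_i/\nu\to\ell_i$ and $v\to V[w]$ in
$H^1(\Omega)\cap C^{0,\alpha}(\overline\Omega)$ for all $\alpha<1$, where
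$(w,\ell_1,\ell_2)$ solves \eqref{lim}.
\end{itemize}
\end{definition}

Our main result replaces the interval by any domain, in any dimension, having one
reflection symmetry. Set $\nu(\mu)=2\sqrt{\alpha_1\alpha_2}/\mu$.

\begin{theorem}[Symmetric domains]\label{thm:sym}
Let $N\ge1$ and let $\Omega$ be symmetric about a hyperplane. Let $\mu_\sigma$ be
the least Neumann eigenvalue of $-\Delta$ having an eigenfunction which is odd
about it.
\begin{enumerate}
\item There are a Neumann eigenvalue $\mu_*\in(0,\mu_\sigma]$ and a connected set
$\CC$ of nontrivial solutions such that $(\nu(\mu_*),1,1)\in\overline\CC$ and
$\CC$ contains a solution for every $0<\nu<\nu(\mu_*)$.
\item If $g_1',g_2'>0$ on $[0,\infty)$, then $\CC$ segregates sharply.
\item Under \eqref{G} alone, there is a sharply segregating family containing a
solution for every small $\nu$.
\end{enumerate}
\end{theorem}

No relation between $g_1$ and $g_2$ is needed, and the multiplicities of the
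eigenvalues play no role. Next we prove the radial statement expected in
\cite{CV}, and we determine the limit of every branch. For $k\ge2$ the latter
goes beyond \cite{CV} also when $N=1$.

\begin{theorem}[Radial branches]\label{thm:rad}
Let $\Omega$ be a ball, a spherical shell or an interval, with radial variable
$r\in(r_-,r_+)$, and let $\mu_1<\mu_2<\dots$ be the positive radial Neumann
eigenvalues. For each $k\ge1$ and each sign, \eqref{lim} has exactly one radial
solution $w_{k,\pm}$ with $k$ zeros and $\pm w_{k,\pm}(r_-)>0$. Moreover there
are pairwise disjoint connected sets $\CC_{k,\pm}$ of radial solutions such that:
\begin{itemize}
\item on $\CC_{k,\pm}$, each $v_i$ has exactly $k-1$ critical points in $(r_-,r_+)$;
\item the only trivial point of $\overline{\CC_{k,\pm}}$ is $(\nu(\mu_k),1,1)$,
and $\CC_{k,\pm}$ contains a solution for every $0<\nu<\nu(\mu_k)$;
\item $\CC_{k,\pm}$ segregates sharply, and on it $v\to V[w_{k,\pm}]$ as $\nu\to0$.
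\end{itemize}
\end{theorem}

Finally, for generic data no symmetry is needed.

\begin{theorem}[Generic domains]\label{thm:gen}
Let $N\ge1$.
\begin{enumerate}
\item Let $w$ be a ground state which is isolated, in $L^2(\Omega)$, among the
solutions of \eqref{lim}. Then there is a sharply segregating family of solutions
$v_\nu$, defined for all small $\nu$, with $v_\nu\to V[w]$.
\item All the ground states are isolated for an open and dense set of data
$(\Omega,\gamma_1,\gamma_2)$. Here domains are perturbed by diffeomorphisms
$C^\infty$-close to the identity.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that segregating equilibria exist in \emph{every} domain: the
case left open is that of a domain without a hyperplane of symmetry in which no
ground state is isolated. Nor do we claim that the solutions of Theorem
\ref{thm:gen} are connected to the trivial ones.
\end{remark}

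The central difficulty is the bound $\lambda_i\le C\nu$, which fails for the
trivial solutions. In Theorem \ref{thm:sym} we break the symmetry slightly and
follow the equilibria which are ordered with respect to their reflection; this
order is familiar from symmetry results such as \cite{SW}. A stable solution lies
between the two, and its stability bounds $\lambda_i/\nu$. For this we use a
variant of the test function of Sternberg and Zumbrun \cite{StZ}. The local
Lipschitz estimate, which serves as a tool, follows Caffarelli's scheme of
combining a barrier with a monotonicity formula \cite{Ca}. Continuing a
segregated state by degree theory, as in Theorem \ref{thm:gen}, is an idea of
Dancer and Du \cite{DD}.

Section \ref{sec:prel} fixes the setting and states the results we quote. Section
\ref{sec:loc} contains the local estimates, and Section \ref{sec:crit} a
criterion for sharp segregation. The three theorems are proved in Sections
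\ref{sec:sym}, \ref{sec:rad} and \ref{sec:gen}.

\textbf{Notation.} We always have $j=3-i$. For pairs, $u\preceq v$ means
$u_1\le v_1$ and $u_2\ge v_2$, and $u\prec v$ means that both inequalities are
strict. The mean of $f$ on $B$ is $\langle f\rangle_B$, and $\mu^D(B)$ is the
first Dirichlet eigenvalue of $B$. We often omit the index of a sequence and pass
to subsequences without saying so.

\section{Preliminaries}\label{sec:prel}

With $\beta=1/\nu$ and $\ell_i=\lambda_i/\nu$, the equations read
\begin{equation}\label{eq}
\Delta v_i=(\beta g_i(v_j^2)-\ell_i)v_i .
\end{equation}
Let $\Phi(q)$ be the positive, $L^2$-normalized first Neumann eigenfunction of
$-\Delta+q$. The solutions of \eqref{sys} are the fixed points of
$v\mapsto(\Phi(\beta g_1(v_2^2)),\Phi(\beta g_2(v_1^2)))$. If $q\ge0$, the
eigenvalue $\ell$ lies in $[0,\int_\Omega q]$ and $-\Delta\Phi\le\ell\Phi$, so
\begin{equation}\label{sup}
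\|\Phi(q)\|_\infty\le C(1+\ell)^{N/4}.
\end{equation}
Thus $0\le\ell_i\le C_g\beta$, and the solutions with $\beta$ in a compact subset
of $[0,\infty)$ form a compact set in $C^2(\overline\Omega)$. By
\cite[Lemmas 4.3 and 4.4]{CV} the fixed point map is $C^2$, and its derivative at
$(1,1)$ is
\[
h\mapsto\Big(-2\beta\alpha_i(-\Delta)^{-1}\big(h_j-\textstyle\int_\Omega h_j\big)\Big)_{i=1,2}.
\]
This operator is symmetric for the scalar product
$\sum_i\alpha_i^{-1}\int h_i\tilde h_i$. For $\beta\ge0$ it has the eigenvalue
$1$ exactly when $\beta=1/\nu(\mu)$ for a positive Neumann eigenvalue $\mu$. The
eigenvectors are $(\sqrt{\alpha_1}\psi,-\sqrt{\alpha_2}\psi)$, with $\psi$ an
eigenfunction for $\mu$.

We shall use the deformation
\[
g_i^t(s)=(1-t)g_i(s)+t\gamma_is,\qquad 0\le t\le1 .
\]
Sections \ref{sec:loc} and \ref{sec:crit} depend on $g_i$ only through its
monotonicity, $C_g$, $\gamma_i$ and $\max_{[0,1]}|g_i''|$. Hence they apply to
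$g_i^t$ uniformly in $t$, and $t$ may vary along the sequences considered there.

We say that $L=\omega^{-1}\dv(\omega A\nabla\cdot)$, with $A$ symmetric, is
\emph{admissible} in a ball of radius $R$ if
\[
\tfrac12I\le A\le2I,\qquad \tfrac12\le\omega\le2,\qquad |\nabla A|+|\nabla\omega|\le1/R .
\]
This is preserved by dilations and by restriction to smaller balls. We extend the
solutions of Neumann problems evenly across $\partial\Omega$, in Fermi
coordinates. Every point of $\overline\Omega$ is then the centre of a chart, of
fixed radius, in which $\Delta$ becomes an admissible operator with $A(0)=I$ and
$\omega(0)=1$. In this way interior estimates apply up to the boundary.

\begin{lemma}\label{lem:acf}
Let $L$ be admissible in $B_\delta$, $\delta\le1$. Let $f_1,f_2$ be Lipschitz,
with $0\le f_i\le1$, $f_1f_2=0$ and $Lf_i\ge-1$. Then
$\min_i\sup_{B_r}f_i\le Cr/\delta$ for $0<r\le\delta$, where $C=C(N)$.
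\end{lemma}
\begin{proof}
We may assume that $\delta=1$, that $r$ is small, and (adding a variable) that
$N\ge2$. For such pairs, the almost monotonicity formula of Matevosyan and
Petrosyan \cite{MP} states that
\[
r^{-4}\prod_i\int_{B_r}|x|^{2-N}|\nabla f_i|^2
\le C\big(1+\|f_1\|_{L^2(B_1)}^2+\|f_2\|_{L^2(B_1)}^2\big)^2\le C .
\]
Let $m_i=\langle f_i\rangle_{B_r}$. By the Poincar\'e inequality,
$m_1m_2=-\langle(f_1-m_1)(f_2-m_2)\rangle_{B_r}\le Cr^2$. Since
$\sup_{B_{r/2}}f_i\le C(m_i+r^2)$, the lemma follows.
\end{proof}

We also use the following results.
\begin{description}
\item[(R1)] \cite[Theorem 1.1]{TT} Let $U_1,U_2\ge0$ be locally Lipschitz in a
domain, not both zero, with $U_1U_2=0$ and $-\Delta U_i=\ell_iU_i$ in
$\{U_i>0\}$. Assume that, for all smooth compactly supported fields $X$,
\begin{equation}\label{poh}
\sum_i\int|\nabla U_i|^2\dv X-2\nabla U_i\cdot DX\nabla U_i+2\ell_iU_i\,X\cdot\nabla U_i=0
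\end{equation}
(radial fields give the identity assumed in \cite{TT}). Then, outside a closed
set of dimension at most $N-2$, the set $\{U_1=U_2=0\}$ is a $C^{1,\alpha}$
hypersurface, and $|\nabla U|$ has the same nonzero limit from its two sides. The
case $N=1$ follows by adding a variable.
\item[(R2)] If $w\not\equiv0$ solves $-\Delta w=c(x)w$ in a domain, with $c$
bounded, then $\{w=0\}$ is negligible, and $\{w=|\nabla w|=0\}$ has locally
finite $\mathcal H^{N-2}$ measure \cite{NV} (it is empty if $N=1$). In particular
the latter set has zero capacity.
\item[(R3)] Let $K$ be a nonempty closed convex subset of a Banach space, and let
$T:[0,1]\times K\to K$ be continuous with relatively compact range. Then
$\{(s,v):T(s,v)=v\}$ contains a continuum projecting onto $[0,1]$
(Leray--Schauder continuation, see \cite{GD}).
\item[(R4)] If $F_1,F_2$ are disjoint nonempty closed subsets of a compact
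connected metric space, the complement of $F_1\cup F_2$ contains a connected set
whose closure meets both \cite{Al}.
\end{description}

\section{Local estimates}\label{sec:loc}

We consider, in a ball $B_R$ where $L$ is admissible, $W^{2,p}_{\rm loc}$
solutions ($p>N$) of
\begin{equation}\label{loc}
Lv_i=(\beta a_i(x)v_j^2-\ell_i)v_i,\qquad v_i>0,\qquad
C_g^{-1}\le a_i\le C_g,\qquad0\le\ell_i\le R^{-2}.
\end{equation}
The constants in the next two statements depend only on $N$ and $C_g$. The first
one says that a component which dominates at one point dominates in a whole ball.

\begin{lemma}\label{lem:har}
There is $K\ge1$ such that, if $v$ solves \eqref{loc} in $B_{6\rho}$ and
$v_j(0)\ge K\big((\rho\sqrt\beta)^{-1}+\sup_{B_{6\rho}}v_i\big)$, then in $B_\rho$
\[
K^{-1}v_j(0)\le v_j\le Kv_j(0),\qquad
v_i\le\frac K{\rho\sqrt\beta}\exp\Big(-K^{-1}\big(\rho\sqrt\beta\,v_j(0)\big)^{1/2}\Big).
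\]
\end{lemma}
\begin{proof}
By scaling let $\beta=1$, $\rho=1/2$, and let $i=1$. For $r=|x|\ge1/2$ we have
$Lf(r)=a f''+bf'$, with $1/2\le a(x)\le2$ and $|b(x)|\le C_0$.

\underline{Step 1.} There is $T_0$ such that, if $T\ge T_0$, $v_1\le T^2$ in
$B_3$ and $v_2\ge T$ in $B_1$, then
\begin{equation}\label{step}
v_1\le Ce^{-cT}\ \text{ and }\ cv_2(0)\le v_2\le Cv_2(0)\ \text{ in }B_{1/2},
\qquad v_2\ge cv_2(0)/T\ \text{ in }\overline B_1 .
\end{equation}
Indeed, $Lv_1\ge T^2v_1/(2C_g)$ in $B_1$ and $Lv_1\ge-T^2$ in $B_2$. Let
$m=2C_0+2$ and consider the $C^{1,1}$ function
\[
f(r)=\frac{\cosh(\kappa Tr)}{\kappa T\sinh(\kappa T)}\quad(r\le1),\qquad
f(r)=f(1)+\frac{1-e^{-m(r-1)}}m\quad(1\le r\le2).
\]
For $\kappa$ small and $T\ge1/\kappa$, we have $Lf\le T^2f/(2C_g)$ in $B_1$ and
$Lf\le-e^{-m}$ in $B_2\setminus B_1$. The maximum principle gives
$v_1\le CT^2f$. Thus, with $s=1+1/T-r$,
\[
v_1\le CTe^{-\kappa Ts},\qquad a_2v_1^2\le C_1T^2e^{-2\kappa Ts}
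\qquad\text{for }s\ge0 .
\]
The potential in the equation of $v_2$ is therefore bounded in $B_{3/4}$, and the
Harnack inequality gives the assertions in $B_{1/2}$. Next let $h(0)=0$ and
\[
h'(s)=\exp\Big(2C_0s+2C_1\int_0^sT^2ye^{-2\kappa Ty}\,dy\Big).
\]
Then $1\le h'\le C$ on $[0,1]$ and $h\le sh'$. Hence
$Lh\ge\frac12h''-C_0h'\ge C_1T^2e^{-2\kappa Ts}h$. Comparison in
$B_{1+1/T}\setminus B_{1/2}$ yields $v_2\ge cv_2(0)h$, and \eqref{step} is proved.

\underline{Step 2.} Let $S=v_2(0)/K_0$, with $K_0$ large. If $K$ is much larger
than $K_0$, then $v_1\le S$ and $S>T_0^2$. For $T_0^2/S\le d\le1$ put
$v^d(x)=d\,v(dx)$ and $T_d=\sqrt{dS}$. Then $v^d$ solves \eqref{loc} in $B_3$,
$v_1^d\le T_d^2$ and $v^d_2(0)=K_0T_d^2$. The continuous function
$d\mapsto\min_{\overline B_1}v_2^d-T_d$ is positive at $d=T_0^2/S$, by the
Harnack inequality. It never vanishes, since at a zero \eqref{step} would give
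$v_2^d\ge cK_0T_d>T_d$ in $\overline B_1$. So Step 1 applies for $d=1$, with
$T=\sqrt S$.
\end{proof}

\begin{proposition}\label{prop:lip}
Let $v$ solve \eqref{loc} in $B_4$, with $v_i\le1$ and $\beta\ge1$, and let
$\eps=\beta^{-1/4}$. Then in $B_1$ we have $|\nabla v_i|\le C$ and
\begin{equation}\label{decay}
v_i/\eps+|\nabla v_i|\le Ce^{-cv_j/\eps}\qquad\text{wherever }v_i\le v_j .
\end{equation}
In particular $v_1v_2(v_1+v_2)^m\le C_m\eps^{m+2}$ in $B_1$, for every $m\ge0$.
\end{proposition}
\begin{proof}
\underline{Step 1}: $\min(v_1,v_2)\le C_1\eps$ in $B_3$. Let $x_0$ maximize
$(4-|x|)\min_iv_i(x)$, and put
\[
\delta=(4-|x_0|)/4,\qquad m=\min_iv_i(x_0),\qquad r=\eps^2/m .
\]
We need $\delta m\le C\eps$. This is clear if $r\ge\theta\delta$, where $\theta$
is a small constant, so let $r<\theta\delta$. If $v_i\le2m$ in $B_r(x_0)$, the
Harnack inequality gives $v_j\ge cm$, and hence $Lv_i\ge cr^{-2}v_i$, in
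$B_{r/2}(x_0)$. Comparing $v_i$ with multiples of $1+c'|x-x_0|^2/r^2$, we find
$\eta\in(0,1/2)$, independent of $\theta$, such that in any case
\[
\sup_{B_r(x_0)}v_i\ge(1+2\eta)m\qquad\text{for both }i .
\]
For small $\theta$, the choice of $x_0$ gives $\min_iv_i\le(1+\eta)m$ in
$B_{\theta\delta}(x_0)$. Lemma \ref{lem:acf}, applied there to
$(v_i-(1+\eta)m)^+$, yields $m\le Cr/\delta$. That is, $\delta m^2\le C\eps^2$,
which suffices.

\underline{Step 2.} Let $x\in B_2$. Lemma \ref{lem:acf}, applied to
$(v_i-C_1\eps)^+$, gives $\min_i\sup_{B_r(x)}v_i\le C_2r$ for $\eps\le r\le1$.
Fix $K_1>\max\{6,K(1+6C_2)\}$, and suppose that $\rho:=v_j(x)/K_1\ge\eps$. For
$r=6\rho$ the minimum above must be attained by $v_i$, and
$(\rho\sqrt\beta)^{-1}\le\rho$. So Lemma \ref{lem:har} applies, and
\[
v_j\le C\rho,\qquad v_i\le C\eps^2\rho^{-1}e^{-c\rho/\eps}\qquad\text{in }B_\rho(x).
\]
It follows that $|Lv_j|\le C/\rho$ and $|Lv_i|\le C\beta\rho^2v_i$ there. The
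interior gradient estimate gives $|\nabla v_j(x)|\le C$, and \eqref{decay} at $x$.

In particular $(\max_iv_i-K_1\eps)^+$ is uniformly Lipschitz in $B_2$. If now
$x\in B_1$ and $\max_iv_i(x)<K_1\eps$, then $v_i\le C\eps$ and $|Lv_i|\le C/\eps$
in $B_\eps(x)$, and again $|\nabla v_i(x)|\le C$.
\end{proof}

Rescaling \eqref{eq} leads to the following notion. An \emph{approximating
sequence} in a domain $D\subset\R^N$ is a locally bounded sequence of positive
solutions, defined on sets exhausting $D$, of
\begin{equation}\label{app}
L_nv_i=\big(\beta_nM_n^{-2}g_i(M_n^2v_j^2)-\ell_{i,n}\big)v_i .
\end{equation}
Here $\beta_n\to\infty$, $M_n>0$, $0\le\ell_{i,n}\to\ell_i$, and the coefficients
$A_n,\omega_n$ of $L_n$ tend to $I,1$ in $W^{1,\infty}_{\rm loc}$.

\begin{proposition}\label{prop:lim}
Up to a subsequence, an approximating sequence converges locally uniformly and in
$H^1_{\rm loc}$ to a locally Lipschitz pair $V$, and $\beta v_1^2v_2^2\to0$ in
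$L^1_{\rm loc}$. Moreover:
\begin{enumerate}
\item $V_1V_2=0$, and $-\Delta V_i=\ell_iV_i$ in $\{V_i>0\}$;
\item $\{V_1>0\}$ and $\{V_2>0\}$ have the same boundary in $D$;
\item if $M_n^{10}\le\beta_n$, then $w=V_1/\sqrt{\gamma_1}-V_2/\sqrt{\gamma_2}$
solves $-\Delta w=\ell_1w^+-\ell_2w^-$ in $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition \ref{prop:lip} applies locally, after a fixed rescaling. Testing with
a cut-off $\phi$ shows that $\beta v_1v_2(v_1+v_2)$ is bounded in
$L^1_{\rm loc}$. Testing with $(v_i-V_i)\phi$ then gives the strong convergence.
Since $\min_iv_i\le C\eps$, we get $V_1V_2=0$ and $\beta v_1^2v_2^2\to0$. By
\eqref{decay}, $\beta v_j^2\to0$ locally uniformly in $\{V_i>0\}$, which proves 1.

Let $x_0\in\partial\{V_j>0\}$, so that $V(x_0)=0$. Suppose that $V_i\equiv0$ in a
small ball $B_{8\rho}(x_0)$, and pick $x\in B_\rho(x_0)$ with $V_j(x)>0$. Lemma
\ref{lem:har} gives $V_j>0$ in $B_\rho(x)$, which contains $x_0$. This
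contradiction proves 2.

Finally, $|g_i(s)-\gamma_is|\le Cs^2$ for all $s\ge0$. By Proposition
\ref{prop:lip} with $m=3$,
\begin{equation}\label{ham}
\sum_i\gamma_i^{-1}(L_nv_i+\ell_{i,n}v_i)\nabla v_i
=\tfrac12\nabla(\beta v_1^2v_2^2)+O(M^2\eps),
\end{equation}
and $M^2\eps\le\beta^{-1/20}$. Multiplying by $X$, integrating by parts and
passing to the limit, we obtain \eqref{poh} for $U_i=V_i/\sqrt{\gamma_i}$. By 2,
the two sides of the hypersurface in (R1) belong to different components. So $w$
is $C^1$ across it, and solves the equation there. The remaining closed set is
$\mathcal H^{N-1}$-negligible, hence removable for the Lipschitz function $w$.
\end{proof}

For a positive solution $u$ of \eqref{eq} in a ball $B$, set
$q_i=\beta g_i(u_j^2)-\ell_i$ and $b_i=2\beta g_i'(u_j^2)u_1u_2$. We call $u$
\emph{stable} if
\begin{equation}\label{stab}
\sum_i\int|\nabla\zeta_i|^2+q_i\zeta_i^2\ge2\int\sqrt{b_1b_2}\,\zeta_1\zeta_2
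\end{equation}
for all Lipschitz $\zeta_i$ with compact support in $B$. The same definition is
used for \eqref{app} with $L_n=\Delta$, and it is invariant under rescaling.

\begin{lemma}\label{lem:sand}
Let $\tilde v_n\preceq u_n\preceq v_n$ be approximating sequences in a ball $B$,
solving the same system \eqref{app}, with $L_n=\Delta$ and $M_n^{10}\le\beta_n$.
If $u_n$ is stable and $\min_i\ell_i>\mu^D(B)$, then the three sequences tend to
zero locally uniformly.
\end{lemma}
\begin{proof}
Let $\tilde w\le w$ be the scalar limits of $\tilde v_n$ and $v_n$. We have
$-\Delta(w-\tilde w)\ge\min_i\ell_i\,(w-\tilde w)$, so $w=\tilde w$. Hence the
three sequences have the same limit $V=V[w]$. Assume that $w\not\equiv0$.

Let $Y_i=(\nabla u_i,u_i)$, $P_i=|Y_i|$ and
$D_i=|\nabla Y_i|^2-|\nabla P_i|^2\ge0$. From
$\Delta Y_i=q_iY_i+b_i(\nabla u_j,0)$ we get
\begin{equation}\label{kato}
-\Delta P_i+q_iP_i\le b_iP_j-D_i/P_i .
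\end{equation}
Fix a Lipschitz $\phi$ with compact support, and let $Z_i=(P_i-\beta^{-2})^+$.
Where $Z_i\phi\ne0$, \eqref{decay} gives $u_j\le C\eps\log\beta$. There
$Mu_j\to0$, and so
\[
b_i=2\beta\gamma_iu_1u_2\big(1+O(M^2u_j^2)\big)\le C\beta .
\]
We test \eqref{kato} with $Z_i\phi^2/\gamma_i$, sum over $i$, and subtract
\eqref{stab} with $\zeta_i=Z_i\phi/\sqrt{\gamma_i}$. Since $q_i\ge-C$ and
$P_i\le C$, the result is
\[
\sum_i\frac1{\gamma_i}\int D_i\frac{Z_i}{P_i}\phi^2\le
\sum_i\frac1{\gamma_i}\int Z_i^2|\nabla\phi|^2
+\int\Big(\sqrt{b_1/\gamma_1}-\sqrt{b_2/\gamma_2}\Big)^2Z_1Z_2\phi^2+\frac C\beta .
\]
The last integrand is at most $C\beta u_1u_2M^4(u_1+u_2)^4\le CM^4\eps^2$, which
tends to zero. Moreover $u_i\to V_i$ in $H^1_{\rm loc}(B)$ and in
$W^{2,p}_{\rm loc}(\{V_i>0\})$. By Fatou's lemma and (R2),
\[
\int D\phi^2\le\int P^2|\nabla\phi|^2,\qquad\text{where}\quad
Y=(\nabla w,w),\quad P=|Y|,\quad D=|\nabla Y|^2-|\nabla P|^2 .
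\]
Let $\ell_w=\ell_1\chi_{\{w>0\}}+\ell_2\chi_{\{w<0\}}$. Then $-\Delta Y=\ell_wY$,
and so $P\Delta P=D-\ell_wP^2$ in $\{P>0\}$. For $\phi$ supported in this set,
\[
\int|\nabla(P\phi)|^2=\int P^2|\nabla\phi|^2-\phi^2P\Delta P\ge\min_i\ell_i\int(P\phi)^2 .
\]
Since $\{P=0\}$ has zero capacity, the functions $P\phi$ are dense in $H^1_0(B)$.
This contradicts $\min_i\ell_i>\mu^D(B)$.
\end{proof}

\section{A criterion for segregation}\label{sec:crit}

In this section $\Omega$ is arbitrary. If $u$ is a positive solution of
\eqref{eq} in a ball (possibly of a chart), the first Dirichlet eigenvalue of
$-\Delta+\beta g_j(u_i^2)$ in that ball is at least $\ell_j$. Hence there are
$R_0\ge1$ and $c_0>0$ such that
\begin{equation}\label{low}
\sup_Bu_i\ge c_0\sqrt{\ell_j/\beta}\qquad
\text{on every such ball $B$ of radius }R_0/\sqrt{\ell_j}.
\end{equation}

\begin{lemma}\label{lem:comp}
All the solutions of \eqref{sys} satisfy $\max_i\ell_i\le C(1+\min_i\ell_i)$.
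\end{lemma}
\begin{proof}
Let $\ell_2\ge\ell_1$ be large, and let $r=\ell_2^{-1/2}$. In the chart at any
point, $u(x)=r\sqrt\beta\,v(rx)$ solves \eqref{loc}, with $\beta=1$, in every
unit ball contained in $B_{5R_0}$. We claim that
\[
u_2(y)\le CS,\qquad S:=\sup_{B_{2R_0}(y)}u_1,\qquad\text{for }y\in B_{R_0}.
\]
By \eqref{low}, $S\ge c_0$. If $u_2(y)/S$ is large enough, we can apply Lemma
\ref{lem:har}, with $\rho=1/6$, along chains of boundedly many balls joining $y$
to the points of $B_{R_0}(y)$. This gives $u_1\le c_0/2$ in $B_{R_0}(y)$, against
\eqref{low}. The claim is proved.

Let $H^2=\langle u_1^2\rangle_{B_{4R_0}}$. Local boundedness of subsolutions gives
$u_1\le CH$ in $B_{3R_0}$. So $H\ge c$, and $u_2\le CH$ in $B_{R_0}$. Also
$\|u_1-H\|_{L^2(B_{4R_0})}\le C\|\nabla u_1\|_{L^2(B_{4R_0})}$, by the Poincar\'e
inequality. From $H^2\le2u_1^2+2(u_1-H)^2$ we deduce
\[
\int_{B_{R_0}}u_2^2\le C\int_{B_{4R_0}}|\nabla u_1|^2+u_1^2u_2^2 .
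\]
We scale back and sum over a covering with bounded overlap. This yields
\[
\ell_2=\ell_2\int_\Omega v_2^2\le C\int_\Omega|\nabla v_1|^2+\beta v_1^2v_2^2\le C\ell_1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:crit}
Let $\Sigma$ be a set of solutions containing sequences with $\nu\to0$. If
$\min_i\ell_i$ is bounded on $\Sigma$, then $\Sigma$ segregates sharply, and
$\beta\int_\Omega v_1^2v_2^2\to0$ as $\nu\to0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:comp} and \eqref{sup}, both $\ell_i$ and $v_i$ are bounded.
Proposition \ref{prop:lip} gives the Lipschitz bound and $v_1v_2\le C\sqrt\nu$ in
$\overline\Omega$. The proof of Proposition \ref{prop:lim}, with $M=1$ and
$\phi=1$, gives the required convergences to some $V[w]$, and the equation and
the constraints in \eqref{lim}.

It remains to check the boundary condition. Since $w$ is Lipschitz and $\Delta w$
is bounded, the weak normal derivative $h=\partial_nw$ belongs to
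$L^\infty(\partial\Omega)$. Near a point where $w\ne0$ the convergence is $C^1$,
by \eqref{decay}, so $h=0$ there. Let $x_0$ be a Lebesgue point of $h$ with
$w(x_0)=0$. Choose $r_n\to0$ so slowly that $\beta_nr_n^4\to\infty$ and
$\|v_n-V[w]\|_\infty=o(r_n)$. In the chart at $x_0$, $v_n(r_nx)/r_n$ is an
approximating sequence in $\R^N$, with parameters $\beta_nr_n^4$, $M_n=r_n$ and
$r_n^2\ell_{i,n}\to0$. Hence the even function $w(r_nx)/r_n$ has a harmonic
limit. But the Laplacian of this limit is $-2h(x_0)$ times the surface measure of
the boundary hyperplane. So $h(x_0)=0$.

Finally, testing \eqref{lim} with $w^\pm$ shows that the limits of $\ell_i$ are
positive. Thus $\lambda_i\ge\nu/C$ for small $\nu$.
\end{proof}

\section{Domains with a hyperplane of symmetry}\label{sec:sym}

Let $\Omega$ be invariant under $\sigma(x_1,x')=(-x_1,x')$. Then
$\Omega^+=\Omega\cap\{x_1>0\}$ is a Lipschitz domain. We write
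$\tilde v=v\circ\sigma$, and consider the closed convex set
\[
\mathcal K=\Big\{v\in C(\overline\Omega)^2:\ v_i\ge0,\ \int_\Omega v_i^2\le1,\
\tilde v\preceq v\text{ in }\Omega^+\Big\}.
\]
For $\beta\ge0$, $t\in[0,1]$ and $\tau\in(0,1]$, let
\[
T_{\beta,t,\tau}(v)=\big(\Phi(\beta g_1^t(v_2^2)-\tau x_1),\
\Phi(\beta g_2^t(v_1^2)+\tau x_1)\big).
\]
We denote by $\A$ the set of the limits of sequences $(\beta_n,t_n,v_n)$, where
$v_n\in\mathcal K$ is a fixed point of $T_{\beta_n,t_n,\tau_n}$ and $\tau_n\to0$.
It is a closed set of solutions of \eqref{sys} with interactions $g_i^t$, and its
part with $\beta$ bounded is compact.

\begin{lemma}\label{lem:cont}
For every compact segment $I\subset[0,\infty)\times[0,1]$, the set $\A$ contains
a continuum projecting onto $I$. If $(\beta,0,(1,1))\in\A$, then
$\beta\le1/\nu(\mu_\sigma)$.
\end{lemma}
\begin{proof}
Let $q<\tilde q$ in $\Omega^+$, and let $\Phi=\Phi(q)$, with eigenvalue $\ell$.
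Then $z=\Phi-\tilde\Phi$ satisfies $(-\Delta+q-\ell)z=(\tilde q-q)\tilde\Phi>0$ in
$\Omega^+$. The quadratic form of this operator is nonnegative on $H^1(\Omega)$.
Testing with $z^-\chi_{\Omega^+}$ we get $z\ge0$, and then $z>0$, in $\Omega^+$.

Thus $T_{\beta,t,\tau}$ maps $\mathcal K$ into itself, and its fixed points
satisfy $\tilde v\prec v$ in $\Omega^+$. By \eqref{sup}, for $(\beta,t)\in I$ its
range lies in a fixed ball of $C(\overline\Omega)^2$, and on this ball it is
compact. So (R3) gives a continuum for each $\tau$. These continua lie in a fixed
compact set, and a Hausdorff limit as $\tau\to0$ is the required one.

Now let $(\beta_n,t_n,v_n)\to(\beta,0,(1,1))$, with $\beta>0$. Put
$z_1=v_1-\tilde v_1$ and $z_2=\tilde v_2-v_2$. We subtract the equations and drop
the positive terms containing $\tau$:
\[
-\Delta z_i\ge(2\beta\alpha_i-o(1))z_j-o(1)z_i\qquad\text{in }\Omega^+ .
\]
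The odd eigenfunction $\psi$ of $\mu_\sigma$ can be taken positive in $\Omega^+$.
Testing with it gives
$(\mu_\sigma+o(1))\int_{\Omega^+}z_i\psi\ge(2\beta\alpha_i-o(1))\int_{\Omega^+}z_j\psi$.
The product of these two inequalities yields
$\mu_\sigma^2\ge4\beta^2\alpha_1\alpha_2$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $(\beta,t,v)\in\A$ with $\beta>0$, and suppose that $(g_i^t)'>0$ on
$[0,\infty)$ for both $i$. In every ball $B\Subset\Omega^+$ there is a stable
solution $u$ of the equations satisfied by $v$, with $\tilde v\preceq u\preceq v$.
\end{lemma}
\begin{proof}
By interior estimates, and since \eqref{stab} passes to the limit, it suffices to
construct $u$ when $v$ is a fixed point with $\tau>0$ and parameters close to
$(\beta,t)$. Consider the system \eqref{eq} with the multipliers of $v$ and
without the terms $\tau x_1$. It is monotone for $\preceq$. In $\Omega^+$, $v$ is
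a strict supersolution and $\tilde v$ is a strict subsolution. Monotone iteration
from $\tilde v$ gives a solution $u$ in $B$, equal to $v$ on $\partial B$, which
lies below every supersolution $\succeq\tilde v$ with these boundary values. By
the strong maximum principle, $\tilde v\prec u$ in $\overline B$.

Since $b_i>0$, the Dirichlet problem
$-\Delta\eta_i+q_i\eta_i-b_i\eta_j=\kappa\eta_i$ has a principal eigenvalue
$\kappa$, with $\eta_1,\eta_2$ positive and comparable (by Hopf's lemma). If
$\kappa<0$, then for small $s>0$ the pair $(u_1-s\eta_1,u_2+s\eta_2)$ is a
supersolution above $\tilde v$, against the minimality of $u$. So $\kappa\ge0$.
Testing with $\zeta_i^2/\eta_i$ gives
\[
\int|\nabla\zeta_i|^2+q_i\zeta_i^2\ge\int b_i\frac{\eta_j}{\eta_i}\zeta_i^2 .
\]
The sum of these two inequalities implies \eqref{stab}.
\end{proof}

We come to the a priori bound.

\begin{proposition}\label{prop:bound}
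Fix $t$ such that both $(g_i^t)'$ are positive on $[0,\infty)$. Then
$\ell_1,\ell_2$ are bounded on the elements of $\A$ with this value of $t$.
\end{proposition}
\begin{proof}
Suppose that $\ell=\max_i\ell_i\to\infty$ along a sequence. By Lemma
\ref{lem:comp}, $\ell_i\ge c\ell$. Put
\[
r=\ell^{-1/2},\qquad\lambda=\ell/\beta\le C_g,\qquad
f=\max(v_1,v_2,\tilde v_1,\tilde v_2).
\]
By \eqref{low} there is $R$ such that each component of a positive solution
exceeds $c\sqrt\lambda$ somewhere in every ball of radius $Rr$.

\underline{Step 1}: \emph{if $B\Subset\Omega^+$ has radius $\rho r$ and
$\langle f^2\rangle_B\le H\lambda$, then $\rho\le C_H$.} Let $u$ be given by Lemma
\ref{lem:stable}, so that $u_i\le f$. If $\rho$ is large, the concentric half of
$B$ contains $c\rho^N$ disjoint balls of radius $3Rr$ on which the mean of $f^2$
is at most $CH\lambda$. Consider one of them. By local boundedness,
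$u_i\le C_H\sqrt\lambda$ on the concentric ball of radius $2Rr$. By the Harnack
inequality, $u_i\ge c_H\sqrt\lambda$ on that of radius $Rr$. As $\lambda\le C_g$
and $(g_i^t)'>0$, there we have $\sqrt{b_1b_2}\,u_1u_2\ge c_H\beta\lambda^2$. Now
take $\zeta_i=u_i\phi$ in \eqref{stab}, with $\phi$ a standard cut-off for $B$:
\[
c_H\beta\lambda^2|B|\le2\int\sqrt{b_1b_2}\,u_1u_2\phi^2
\le\int(u_1^2+u_2^2)|\nabla\phi|^2\le CH\lambda(\rho r)^{-2}|B| .
\]
Since $\beta\lambda r^2=1$, the claim follows. Applying it to a fixed ball, and
recalling that $\int_\Omega f^2\le4$, we obtain $\lambda\to0$.

\underline{Step 2}: \emph{choice of the blow-up point.} Let
$\rho=\lambda^{-1/(5N)}$. By Fubini's theorem there is $x_0\in\Omega$ with
$\int_{\Omega\cap B_{2\rho r}(x_0)}f^2\le C(\rho r)^N$. Local boundedness at the
scale $r$ gives $f\le C\rho^{N/2}$ in
$E=\overline\Omega\cap\overline B_{\rho r}(x_0)$. Let $y$ maximize
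\[
f(x)\exp\big(-|x-x_0|/(r\sqrt\rho)\big)
\]
on $E$. The maximum is at least $c\sqrt\lambda$. For $|x-x_0|\ge\rho r/2$ the
function is at most $C\rho^{N/2}e^{-\sqrt\rho/2}=o(\sqrt\lambda)$. So
$|y-x_0|<\rho r/2$, and $M=f(y)$ satisfies
\[
M\le C\lambda^{-1/10},\qquad f\le2M\quad\text{in }\overline\Omega\cap B_{r\sqrt\rho/2}(y).
\]
Since $f$ is even, we may assume that $y\in\overline{\Omega^+}$. For every fixed
$s$, the set $\Omega^+\cap B_{sr}(y)$ eventually contains a closed ball $B^s$ of
radius $csr$, with $c$ independent of $s$. Step 1, applied to these balls, shows
that $M^2/\lambda\to\infty$.

\underline{Step 3.} In the chart at $y$, $v(rx)/M$ and $\tilde v(rx)/M$ are
approximating sequences in $\R^N$, with parameters $M^2/\lambda$, $M$ and
$\ell_i/\ell\in[c,1]$. Eventually $M^{10}\le M^2/\lambda$. By Proposition
\ref{prop:lim}, their scalar limits $w,\tilde w$ solve the limit equation in
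$\R^N$, and one of them is nonzero at the origin. On the other hand, for $s$
large Lemmas \ref{lem:stable} and \ref{lem:sand} apply in the rescaled ball
$B^s$. So both $w$ and $\tilde w$ vanish on an open set, against (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For $\beta=0$ the only solution is the trivial one. By Lemma \ref{lem:cont}, its
component $\mathcal D$ in $\A\cap\{t=0\}$ is unbounded in $\beta$, and the trivial
points of $\mathcal D$ have $\beta\le1/\nu(\mu_\sigma)$. We apply (R4) in the
one-point compactification of $\mathcal D$, to the set of the trivial points and
to $\{\infty\}$. We obtain a connected set $\CC$ of nontrivial solutions,
unbounded in $\beta$, whose closure contains a trivial point with
$\beta\le1/\nu(\mu_\sigma)$. This is a bifurcation point, so
$\beta=1/\nu(\mu_*)$ for a positive eigenvalue $\mu_*$. This proves 1. Part 2
follows from Propositions \ref{prop:bound} and \ref{prop:crit}.

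For 3, fix a ball $B\Subset\Omega^+$. Take $\Lambda>\mu^D(B)$ larger than the
bound of Proposition \ref{prop:bound} for $t=1$. If $\beta$ is large, no element
of $\A$ with $t>0$ has $\min_i\ell_i=\Lambda$. Otherwise, Proposition
\ref{prop:crit} would give a limit $V[w]$, which vanishes in $B$ by Lemmas
\ref{lem:stable} and \ref{lem:sand}, against (R2). Therefore
$\min_i\ell_i<\Lambda$ on the continuum which projects onto
$\{\beta\}\times[t,1]$, for every $t>0$. Letting $t\to0$ we find a solution of
\eqref{sys} with $\min_i\ell_i\le\Lambda$, and Proposition \ref{prop:crit} applies.
\end{proof}

\section{Radial branches}\label{sec:rad}

Here $r_-=0$ for a ball, while an interval is translated so that $r_->0$. Given a
nontrivial radial solution, define $\bar v_j>0$ by $g_i(\bar v_j^2)=\lambda_i$,
and put $y_i=v_i-\bar v_i$, $p_i=r^{N-1}v_i'$. Then
\begin{equation}\label{cyc}
y_i'=r^{1-N}p_i,\qquad p_i'=r^{N-1}c_iy_j,\qquad
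c_i=\beta v_i\,\frac{g_i(v_j^2)-g_i(\bar v_j^2)}{v_j-\bar v_j}.
\end{equation}
The functions $c_i$ are continuous and nonnegative, and $c_i>0$ where $y_j\ne0$.
This is the sign structure of the cyclic feedback systems of \cite{MS}.

\begin{lemma}\label{lem:sign}
At each point of $[r_-,r_+]$, either $y_1y_2<0$ or $p_1p_2<0$. Consequently all
the critical points of $v_i$, endpoints included, are nondegenerate. At a maximum
of $v_i$ we have $y_i>0>y_j$, and at a minimum $y_i<0<y_j$.
\end{lemma}
\begin{proof}
Suppose that both products are nonnegative at $r_0$. Regarding \eqref{cyc} as a
linear system, we may assume $y_1(r_0),y_2(r_0)\ge0$. Since $p_i(r_\pm)=0$, either
$r_0<r_+$ and both $p_i(r_0)\ge0$, or $r_0>r_-$ and both $p_i(r_0)\le0$. In the
first case, Picard iteration (which converges also when $r_0=0$) gives
$y_i,p_i\ge0$ on $[r_0,r_+]$. So $p_i$ is nondecreasing there, hence zero, and
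$c_iy_j=0$. By uniqueness $y_1\equiv y_2\equiv0$, a contradiction. In the second
case we integrate backwards. The other assertions follow from $\Delta v_i=c_iy_j$.
\end{proof}

Let $\mathcal S_{k,+}$ (resp.\ $\mathcal S_{k,-}$) be the set of the nontrivial
radial solutions such that each $v_i$ has $k-1$ interior critical points and
$v_1$ has a maximum (resp.\ minimum) at $r_-$. By Lemma \ref{lem:sign}, these sets
are open and closed among the nontrivial radial solutions.

\begin{proposition}\label{prop:radbound}
The multipliers $\ell_i$ are bounded on $\mathcal S_{k,\pm}$.
\end{proposition}
\begin{proof}
Suppose that $\ell=\max_i\ell_i\to\infty$, so that $\ell_i\ge c\ell$. Let
$\lambda=\ell/\beta$, and let $M=\max_i\|v_i\|_\infty\ge1$ be attained at the
radius $s$.

\underline{Step 1}: $M^2\le C\lambda$. Otherwise, we move from $s$ towards the
farther endpoint. By Propositions \ref{prop:lip} and \ref{prop:lim},
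$v_i(s\pm x/\sqrt\ell)/M$ converges to a continuous $V_i(x)$ on $[0,\infty)$, with
$\max_iV_i(0)=1$. Each $V_i$ has at most $k$ intervals of monotonicity, so
$\{V_i>0\}$ has finitely many components. On each of them
\[
V_i''+\frac{N-1}{x+x_0}V_i'+\hat\ell_iV_i=0,\qquad x_0\in[0,\infty],\quad\hat\ell_i>0 .
\]
This equation is oscillatory, so the components are bounded. Near the largest
point of the support of $V_1+V_2$, one $V_i$ vanishes identically and the other
does not. This contradicts part 2 of Proposition \ref{prop:lim}.

\underline{Step 2}: $v_i\to1$ in measure and $\bar v_i\to1$. By Step 1,
$\lambda\ge c$ and $v_i\le C$. Then $v_i\ge c$, by \eqref{low} and the Harnack
inequality, and $|p_i|\le C\sqrt\beta$. Since $y_j$ has at most $k$ zeros,
\[
\int r^{N-1}|g_i(v_j^2)-g_i(\bar v_j^2)|\,dr\le\frac C\beta\int|p_i'|\,dr
\le\frac{C_k}{\sqrt\beta}.
\]
So $v_j-\bar v_j\to0$ in measure, and the mass constraint gives $\bar v_j\to1$.

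\underline{Step 3.} Along a subsequence there is a fixed open interval on which
both $y_i$ are monotone and have no zeros. Let $s_0$ be its midpoint. By Step 2,
$c_i/\beta\to2\alpha_i$ uniformly near $s_0$. We normalize the functions
$y_i(s_0+x/\sqrt\beta)$ so that their Cauchy data at $x=0$ form a unit vector.
They converge to a nonzero solution of $\eta_i''=2\alpha_i\eta_j$ in $\R$, namely
\[
\eta_i=\sqrt{\alpha_i}\,\big(A_1e^{\kappa x}+A_2e^{-\kappa x}
+(-1)^iA_3\cos(\kappa x+\varphi)\big),\qquad\kappa^2=2\sqrt{\alpha_1\alpha_2}.
\]
By Lemma \ref{lem:sign}, $\eta_1\eta_2$ and $\eta_1'\eta_2'$ are never both
positive. Hence $A_1=A_2=0$. But then $\eta_i$ changes sign, a contradiction.
\end{proof}

\begin{lemma}\label{lem:zeros}
If a sequence in $\mathcal S_{k,\pm}$ with $\nu\to0$ converges to $V[w]$, then $w$
has $k$ zeros and $\pm w(r_-)>0$.
\end{lemma}
\begin{proof}
The function $w$ solves \eqref{lim}, so its zeros are interior and simple. Let
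$s_n\to s$ be local maxima of $v_1$; we claim that $w(s)>0$. Since
$v_2(s_n)<\bar v_2\le C/\sqrt\beta$, we have $w(s)\ge0$. Suppose that $w(s)=0$.
By \eqref{ham}, the functions
\[
H_n=\sum_i\gamma_i^{-1}\big((v_i')^2+\ell_iv_i^2\big)-\beta v_1^2v_2^2
\]
are uniformly Lipschitz near $s$. They converge in $L^1$, hence uniformly, and so
$H_n(s_n)\to w'(s)^2>0$. On the other hand, for fixed $R$ the potential in the
equation of $v_2$ is $o(\beta)$ on $\{|r-s_n|\le R/\sqrt\beta\}$. The Harnack
inequality and the gradient estimate give, eventually,
$|v_2'(s_n)|\le Cv_2(s_n)\sqrt\beta/R\le C/R$. As $v_1'(s_n)=0$ and $R$ is
arbitrary, $\limsup H_n(s_n)\le0$. This proves the claim.

Every component of $\{w>0\}$ attracts a maximum of $v_1$. It cannot attract two,
because between them there would be a minimum with $v_1<\bar v_1\to0$. The same
holds for $v_2$ and $\{w<0\}$. By Lemma \ref{lem:sign}, $v_1$ and $v_2$ have
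$k+1$ maxima in total. So $w$ has $k+1$ nodal intervals, and the stated sign at
$r_-$.
\end{proof}

\begin{lemma}\label{lem:uniq}
A radial solution of \eqref{lim} is determined by its number of zeros and its
sign at $r_-$.
\end{lemma}
\begin{proof}
Let $\Lambda(a,b)$ be the first eigenvalue of the radial Laplacian on $(a,b)$,
with the Neumann condition at one end $e$ and the Dirichlet condition at the
other. Let $\phi$ be the eigenfunction, $m=\int_a^b\phi^2r^{N-1}dr$ and
$E=r^N((\phi')^2+\Lambda\phi^2)$. Hadamard's formulas read
\begin{equation}\label{had}
a\,\partial_a\Lambda=E(a)/m,\qquad b\,\partial_b\Lambda=-E(b)/m .
\end{equation}
We claim that $\log\Lambda$ is convex in $(\log a,\log b)$. By scaling,
$\log\Lambda=-2\log e+h(\log(b/a))$. Differentiating in $e$, we find
\[
h'=\text{const}-e^N\phi(e)^2/m .
\]
Fix $e$ and $\phi(e)=1$, and enlarge the interval. Then $\Lambda$ decreases, so
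$\phi$ increases by Sturm comparison, and $m$ increases. Thus $h'$ is increasing,
as claimed. If $a=e=0$, then $\log\Lambda$ is affine in $\log b$.

Let $w,w^*$ be two solutions with $k$ zeros and the same sign at $r_-$. The
critical points and the zeros of $w$ alternate; call them
$r_-=r_0<\dots<r_{2k}=r_+$, and define $r_l^*$ likewise. On $(r_{l-1},r_l)$, $|w|$
is an eigenfunction as above, with eigenvalue $\ell_{i(l)}$ and mass $m_l$. The
function $E=r^N((w')^2+\ell_ww^2)$ is continuous. By convexity and \eqref{had},
\[
\ell_{i(l)}m_l\log\frac{\ell^*_{i(l)}}{\ell_{i(l)}}\ge
E(r_{l-1})\log\frac{r^*_{l-1}}{r_{l-1}}-E(r_l)\log\frac{r_l^*}{r_l},
\]
where the terms at $r_\pm$ are zero. Summing over $l$, we obtain
\[
\sum_i\gamma_i^{-1}(\ell_i^*-\ell_i)\ge\sum_i\gamma_i^{-1}\ell_i\log(\ell_i^*/\ell_i)\ge0 .
\]
The first inequality is strict unless $\ell_i^*=\ell_i$ for both $i$. Exchanging
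$w$ and $w^*$, we see that the multipliers coincide. Uniqueness for the Cauchy
problem and the normalization then give $w=w^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
In the radial class, $\beta_k=1/\nu(\mu_k)$ is an algebraically simple
characteristic value. By \cite{CR}, the nontrivial solutions near $(\beta_k,1,1)$
form two half-curves, on which
$v=(1,1)+s(\sqrt{\alpha_1}\psi_k,-\sqrt{\alpha_2}\psi_k)+o(s)$ in $C^2$. The
eigenfunction $\psi_k$ has $k-1$ interior critical points, and all its critical
points are nondegenerate. So one half-curve lies in $\mathcal S_{k,+}$ and the
other in $\mathcal S_{k,-}$. Let $\CC_{k,\pm}\subset\mathcal S_{k,\pm}$ be the
components containing them. Their closures contain no other trivial point,
because the solutions near $(\beta_h,1,1)$ belong to $\mathcal S_{h,\pm}$.

Dancer's theorem \cite{Da} states that the two continua issuing from a simple
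characteristic value are both unbounded, or else meet away from the bifurcation
point. The latter is excluded, so both are unbounded, necessarily in $\beta$.
Propositions \ref{prop:radbound} and \ref{prop:crit} give sharp segregation.
Lemmas \ref{lem:zeros} and \ref{lem:uniq} give the existence and uniqueness of
$w_{k,\pm}$, and the convergence.
\end{proof}

\section{Generic domains}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:gen} (first part)]
Let $V=V[w]$ and $c_\infty=\int_\Omega|\nabla w|^2$. Choose $\delta>0$ such that
no other solution $w'$ of \eqref{lim} has $\|V[w']-V\|_2\le\delta$. Put
\[
J_\beta(v)=\int_\Omega\gamma_1^{-1}|\nabla v_1|^2+\gamma_2^{-1}|\nabla v_2|^2+\beta v_1^2v_2^2 .
\]
For nonnegative normalized pairs, as $\beta\to\infty$,
\begin{equation}\label{gam}
\|v-V\|_2\le\delta,\quad J_\beta(v)\le c_\infty+o(1)\quad\Longrightarrow\quad
v\to V\text{ in }H^1,\quad\beta\int_\Omega v_1^2v_2^2\to0 .
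\end{equation}
Indeed, any weak limit is segregated and has energy at most $c_\infty$. So it
comes from a ground state and equals $V$, and the norms converge. Hence there is
$\eta>0$ such that, for large $\beta$,
\begin{equation}\label{trap}
\|v-V\|_2\le\delta,\quad J_\beta(v)\le c_\infty+\eta\quad\Longrightarrow\quad
\|v-V\|_2<\delta/2 .
\end{equation}

Using \eqref{sup}, take $R=R(\beta)$ which bounds $V_i$ and all the functions
$\Phi(\beta g_i^t(z^2))$ with $z$ bounded and $\|z\|_2=1$. Write
$\hat v_i=v_i/\|v_i\|_2$, and let
\begin{gather*}
X=\{v\in H^1(\Omega)^2:0\le v_i\le R\},\\
U=\{v\in X:\|v_i\|_2>1/2,\ \|\hat v-V\|_2<\delta,\ J_\beta(\hat v)<c_\infty+\eta\}.
\end{gather*}
The set $U$ is open in the convex set $X$. Define a compact homotopy
$T_t:\overline U\to X$ by
\[
T_tv=(z_1,z_2),\qquad z_1=\Phi(\beta g_1^t(\hat v_2^2)),\qquad z_2=\Phi(\beta g_2^t(z_1^2)).
\]
Its fixed points solve \eqref{sys} for $g_i^t$, and have $\ell_i\le CJ_\beta\le C$.
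By Proposition \ref{prop:crit} and the choice of $\delta$, they converge to $V$
as $\beta\to\infty$, with $J_\beta\to c_\infty$, uniformly in $t$. So for large
$\beta$ none of them lies on $\partial U$. It is enough to show that the fixed
point index of $T_1$ in $U$ is $1$.

Let $K$ be the weakly compact set of the normalized $v\in X$ satisfying the
hypotheses of \eqref{trap}. On $K$, the map $T_1$ is continuous from the weak to
the strong topology. It minimizes $J_\beta$ in one component and then in the
other. Thus $J_\beta(T_1v)<J_\beta(v)$ unless $T_1v=v$. As $J_\beta$ is convex in
each $v_i^2$ separately, $v$ and $T_1v$ are joined by a path of normalized pairs,
continuous in $L^2$, on which $J_\beta\le J_\beta(v)$. By \eqref{trap}, $T_1(K)$
is then a compact subset of $K\cap U$. So $T_1$ is a compact self-map of $U$, and
its index equals its generalized Lefschetz number \cite{GD}.

The decrease $J_\beta-J_\beta\circ T_1$ has a positive minimum on every closed
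subset of $T_1(K)$ without fixed points. Hence, for a suitable $m=m(\beta)$, we
have $J_\beta\le c_\infty+o(1)$ on $T_1^m(U)$. For $v\in T_1^m(U)$, consider the
broken line from $v$ to the componentwise minimum $\min(v,V)$, and then to $V$.
It depends continuously on $v$, and along it the product of the components does
not exceed $v_1v_2$. By \eqref{gam}, it is uniformly close to $V$ in $H^1$ and
lies in $U$, for $\beta$ large. So $T_1^m$ is homotopic to a constant in $U$.
Therefore $T_1$ is nilpotent on reduced homology, and its Lefschetz number is $1$.
\end{proof}

A solution $w$ of \eqref{lim} is \emph{nondegenerate} if the problem
\begin{equation}\label{ker}
-\Delta\phi=\ell_w\phi+k_1w^+-k_2w^-,\qquad\partial_n\phi=0,\qquad
\int_\Omega\phi w^\pm=0
\end{equation}
has only the solution $(\phi,k_1,k_2)=0$. We prove that nondegeneracy is generic,
by a boundary variation in the spirit of \cite{He}.

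\begin{proof}[End of the proof of Theorem \ref{thm:gen}]
Nondegenerate solutions are isolated. Indeed, let solutions $w_n\ne w$ converge
to $w$ in $L^2$. Testing with functions supported in $\{\pm w>0\}$, we see that
the multipliers converge. Since $\{w=0\}$ is negligible, the normalized
differences of the triples $(w_n,\ell_{1,n},\ell_{2,n})$ and $(w,\ell_1,\ell_2)$
converge to a nonzero solution of \eqref{ker}. Similarly, when the data converge,
degenerate ground states converge to a degenerate ground state. So the data whose
ground states are all nondegenerate form an open set. We show that it is dense.
It is invariant under dilations, so we may ignore the condition $|\Omega|=1$.

Let $\mathcal H$ be a Hilbert space of vector fields on $\overline\Omega$ which
contains the polynomial ones and embeds continuously in every $C^m$ (a weighted
$\ell^2$ span of monomials will do). For $p=(\theta_1,\theta_2,X)$, with
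$\theta_i=1/\gamma_i$ and $X\in\mathcal H$ small, and for sign-changing
$z\in H^1(\Omega)$, let
\[
F(p,z)=\theta_1\mathcal R_X(z^+)+\theta_2\mathcal R_X(z^-),\qquad c(p)=\min_zF(p,z).
\]
Here $\mathcal R_X$ is the Rayleigh quotient on $(I+X)(\Omega)$, pulled back to
$\Omega$. The function $c$ is the ground state energy, and it is continuous. The
second derivatives of $F$ in $p$ are locally bounded when $F$ is bounded. By the
density theorem for proximal subgradients \cite[Theorem 1.3.1]{CLSW}, for a dense
set of $p$ there are $\xi$ and $C$ with
$c(p+h)\ge c(p)+\langle\xi,h\rangle-C\|h\|^2$ for small $h$. Combining this with
$c(p+h)\le F(p+h,z)$ we get
\begin{equation}\label{prox}
\|\partial_pF(p,z)-\xi\|\le C\big(F(p,z)-c(p)\big)^{1/2}
\end{equation}
whenever the right-hand side is small. Fix such a $p$, and call its domain
$\Omega$ again.

Let $w$ be a ground state, let $(\phi,k_1,k_2)$ solve \eqref{ker}, and put
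$w_s=w+s\phi$. The set where $w$ and $w_s$ have different signs has measure
$o(1)$, and on it $|w_s|\le C|s|$. Also, the masses of $w_s^\pm$ are
$\theta_i+O(s^2)$. Testing the equation of $w_s$ with $w_s^\pm$ we find
\[
\mathcal R(w_s^+)=\ell_1+sk_1+o(s^2),\qquad\mathcal R(w_s^-)=\ell_2+sk_2+o(s^2).
\]
By minimality, $F(p,w_s)=c(p)+o(s^2)$. So \eqref{prox} gives
$\partial_pF(p,w_s)=\xi+o(s)$. The $\theta_i$-components of this relation say
that $k_1=k_2=0$.

Now let $e_s=|\nabla w_s|^2-\ell_1(w_s^+)^2-\ell_2(w_s^-)^2$. We have
$\Delta w_s+\ell_1w_s^+-\ell_2w_s^-=o(s)$ in $L^1$. So the derivative of $F$ along
a deformation field $Y$ is
\[
\int_\Omega\big(e_s\dv Y-2\nabla w_s\cdot DY\nabla w_s\big)+o(s)
=\int_{\partial\Omega}e_s\,Y\cdot n+o(s).
\]
The term of order $s$ must vanish, for a dense set of $Y$. Hence
\[
\nabla w\cdot\nabla\phi=\ell_ww\phi\qquad\text{on }\partial\Omega .
\]
By unique continuation, $w$ does not vanish identically on $\partial\Omega$. Let
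for instance $x_0\in\partial\Omega$ with $w(x_0)>0$. The trajectory of
$\dot x=\nabla w$ starting at $x_0$ stays in $\partial\Omega\cap\{w\ge w(x_0)\}$,
and along it $\dot\phi=\ell_1w\phi$. Since $\phi$ is bounded, $\phi(x_0)=0$. Thus
$\phi$ has zero Cauchy data on an open part of $\partial\Omega$, and
$\phi\equiv0$.
\end{proof}

\end{document}
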